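\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\fst}{\mathit{first}}
\newcommand{\lst}{\mathit{last}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\suf}{\mathit{suf}}

\title{Planar Matchings and Alternating Paths\\ with Polylogarithmic Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the vertices of an $n$-vertex planar graph $G$ can be given labels of $O(\log^2 n)$ bits so that the labels of $u$ and $v$ determine the exact size of a maximum matching of $G-u-v$. They therefore also determine the effect of inserting the edge $uv$. This yields a matching sensitivity oracle with $O(n\log n)$ space and $O(\log n)$ query time. For bipartite graphs such bounds follow from Thorup's reachability labels for planar digraphs [J.~ACM~'04]. For non-bipartite planar graphs we know of no earlier bound better than the $\Ot(\sqrt n)$ bits per vertex given by small separators.

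The result rests on an extension of both of Thorup's schemes, for reachability and for $(1+\eps)$-approximate distances, from directed paths to simple alternating paths. As consequences we obtain polylogarithmic labels for simple paths in planar bidirected graphs, for approximately shortest odd and even paths in planar graphs, and for adjacency in confluent graphs. For minimum-cost perfect matchings we give exact labels of $\Ot(\sqrt n)$ bits, which is optimal up to logarithmic factors.

Our main tool is a labeling for alternating paths that meet one fixed alternating path. It needs no planarity, and in the unweighted case it uses $O(\log n)$ bits per vertex. All constructions are deterministic and take polynomial time.
\end{abstract}

\section{Introduction}

Much of matching theory concerns the pairs of vertices $u,v$ of a graph $G$ for which $G-u-v$ has a perfect matching. These pairs tell us which edges lie in perfect matchings and which new edges would create one. They also define bicritical graphs and the Kotzig--Lov\'asz partition~\cite{LP86}. If $M$ is a perfect matching of $G$, they are exactly the pairs joined by a \emph{simple} $M$-alternating path that starts and ends with an edge of $M$.

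We ask how compactly this relation can be stored. More generally, we want to store the numbers $\nu(G-u-v)$, where $\nu$ denotes the size of a maximum matching. An \emph{oracle} is a data structure that returns this number for a query pair $u,v$. A \emph{labeling scheme} is a distributed oracle: each vertex receives a bit string, and the answer must be computed from the strings of $u$ and $v$ alone.

In a bipartite graph, orienting the matched edges towards one side and the other edges towards the opposite side turns alternating paths into directed paths. The problem is then the same as directed reachability. It needs $\Omega(n^2)$ bits in general, but for planar digraphs Thorup~\cite{Tho04} gave labels of $O(\log^2 n)$ bits. He also gave polylogarithmic labels for $(1+\eps)$-approximate distances.

Odd cycles destroy this reduction, because two alternating paths can no longer be joined where they meet. For example, take the matched edges $uu',vv',aa',xy$ and the unmatched edges $u'a,v'a,a'x,a'y$. Each of $u$ and $v$ has alternating paths that traverse $xy$ in both directions. Nevertheless $G-u-v$ has no perfect matching, since $a$ is the only remaining neighbor of both $u'$ and $v'$. If we attach $v'$ to $x$ and $y$ instead of $a$, then $u$ and $v$ still traverse $xy$ in both directions, and now they are joined. So it is not enough to record which parts of a separator each vertex can reach, and this is what the directed schemes record.

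\paragraph{Related work.}
Thorup's oracle has been improved and extended in several directions. Holm, Rotenberg and Thorup~\cite{HRT15} achieved linear space and constant query time. Italiano, Karczmarz and Parotsidis~\cite{IKP21} supported one vertex failure, and Boneh et al.~\cite{BCGMW25} did so with labels. A recent preprint~\cite{MF26} treats reachability in minor-free digraphs. All of these results concern ordinary directed paths.

For matchings in general graphs, the standard tool is the inverse of the Tutte matrix. Its entry $(u,v)$ is nonzero exactly when $G-u-v$ has a perfect matching~\cite{RV89}. Algebraic methods of this kind give dynamic algorithms~\cite{San07}, sketches of size $\Ot(k^2)$ for $k$ terminals~\cite{AKLT15}, and sensitivity oracles for matching and factor problems~\cite{CKS26}. In a planar graph with a perfect matching, they combine with small separators in a routine way to give labels of $\Ot(\sqrt n)$ bits, and so an oracle of size $\Ot(n^{3/2})$.\footnote{Let $B$ be the inverse of a random evaluation of the Tutte matrix, and let $S$ be a union of matched edges that separates $u$ from $v$. Then $B_{u,v}=B_{u,S}\,(B_{S,S})^{-1}B_{S,v}$. Store these vectors and recurse on the two sides.} We are not aware of a better bound, nor of earlier work devoted to the planar oracle problem. One can also answer each query from scratch, using the planar algorithm of Mucha and Sankowski~\cite{MS06} or the recently announced almost-linear-time algorithm for general graphs~\cite{OAI26}.

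The relation itself has been studied under the name \emph{D-graph}~\cite{BBMS07}, and through Kita's generalization of the Kotzig--Lov\'asz partition~\cite{Kit12}. Goldberg and Karzanov~\cite{GK96} developed algorithms for the equivalent path problems in skew-symmetric graphs.

\paragraph{Our results.}
We show that Thorup's label size can be achieved without bipartiteness.

\begin{theorem}\label{t:main}
The vertices of an $n$-vertex planar graph $G$ can be given labels of $O(\log^2 n)$ bits such that, for any distinct $u,v$, the number $\nu(G-u-v)$ can be computed from the labels of $u$ and $v$ in $O(\log n)$ time.
\end{theorem}

Storing all labels gives an oracle of $O(n\log n)$ words. Since $\nu(G+uv)=\max\{\nu(G),\nu(G-u-v)+1\}$, the oracle also handles the insertion of any one edge, whether or not that edge preserves planarity.

Theorem~\ref{t:main} is derived from a statement about alternating paths. Throughout the paper, an \emph{alternating path} is simple, and its first and last edges are matched. We need planarity only for the graph $G/M$ obtained by contracting the matching.

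\begin{theorem}\label{t:reach}
Let $M$ be a perfect matching of a graph $G$ such that $G/M$ is planar, and let $T$ be a set of $k\ge2$ vertices. The vertices of $T$ can be given labels of $O(\log^2 k)$ bits such that the labels of distinct $u,v\in T$ determine, in $O(\log k)$ time, whether an alternating path joins $u$ and $v$.
\end{theorem}

\begin{theorem}\label{t:apx}
Let $M$ be a perfect matching of an $n$-vertex graph $G$ such that $G/M$ is planar. Let the edges have lengths in $\{0,\dots,W\}$, and let $0<\eps\le1$. There are labels of $O(\eps^{-3}\log^2 n\log(nW))$ bits from which the length of a shortest alternating path between two distinct vertices can be approximated within a factor $1+\eps$ in $O(\eps^{-4}\log n\log(nW))$ time.
\end{theorem}

With unit lengths, Theorem~\ref{t:apx} estimates the least number of edge changes that turn $M$ into a perfect matching of $G-u-v$. Both theorems contain planar digraphs as a special case, by splitting each vertex into a matched in-copy and out-copy. They also cover the following problems, whose definitions are recalled in Section~\ref{s:apps}.

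\begin{corollary}\label{c:apps}
\begin{enumerate}
\item[(a)] The bounds of Theorems~\ref{t:reach} and~\ref{t:apx} hold for simple paths in planar bidirected graphs.
\item[(b)] The bounds of Theorem~\ref{t:apx} hold for shortest odd and shortest even simple paths in undirected planar graphs.
\item[(c)] Confluent graphs on $k$ vertices have adjacency labels of $O(\log^2 k)$ bits. In particular, there are only $2^{O(k\log^2k)}$ of them.
\end{enumerate}
\end{corollary}

For exact answers under arbitrary costs, we determine the label size up to logarithmic factors.

\begin{theorem}\label{t:exact}
Let $G$ be an $n$-vertex planar graph with a perfect matching and with integer edge costs in $[-W,W]$. There are labels of $O(\sqrt n\log n\log(nW))$ bits such that the labels of distinct $u,v$ determine the minimum cost of a perfect matching of $G-u-v$. Labels of $\Omega(\sqrt n)$ bits are necessary already for polynomially bounded $W$.
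\end{theorem}

All our labels are computed deterministically in polynomial time. In two respects we do not match the directed case: Thorup's preprocessing takes near-linear time, and the size of his distance labels is linear in $1/\eps$. We leave both improvements open, as well as the deletion of larger sets of vertices.

\paragraph{Overview of the labeling.}
We use the framework of layers and path separators from~\cite{Tho04}. It reduces the problem to detecting paths that meet a fixed \emph{hub} path. Both the reduction and the treatment of a hub need new arguments.

Thorup's separators are root paths of a spanning tree. Alternating paths from a root need not form a tree, since two of them may have to traverse the same edge in opposite directions. We show by a parity argument that no tree is needed. Given arbitrary connected sets that join the vertices of a planar graph to a root, some three of them form a balanced separator.

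For the hub, consider first a single matched edge $e$. We color the vertices that reach $e$ so that differently colored vertices are joined by an alternating path, while equally colored vertices are not joined by one through $e$. Informally, a color names a bottleneck on the way to $e$, such as $aa'$ in the example. With lengths there is one coloring for each threshold, and together they form an ultrametric. The reason is that the paths through $e$ are counted by a $2\times2$ determinant.

We then pass from one edge to a whole path. (The analogous step for dominator trees, from a hub vertex to a hub path, is carried out in~\cite{IKP21}.) Now a vertex has a color at every hub edge that it reaches, and these colors cannot all be stored. We prove that the reached edges form a prefix and a suffix of the hub, so the colors spell two words, read from the two ends. A query must decide whether words of $u$ and $v$ differ at a common hub edge. For words read from the same end, this is an ancestry test in a trie. For words read from opposite ends, we show that an overlap either reduces to the previous case or certifies a path by itself.

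\paragraph{Organization of the paper.}
Section~\ref{s:prelim} sets up notation, and Section~\ref{s:sep} constructs the separators. Section~\ref{s:reach} states our main technical result, Theorem~\ref{t:hub}, and deduces Theorems~\ref{t:reach} and~\ref{t:main} from it. Section~\ref{s:edge} studies paths through one edge, and Section~\ref{s:hub} proves Theorem~\ref{t:hub}. Theorems~\ref{t:apx} and~\ref{t:exact} are proved in Section~\ref{s:dist}, and Corollary~\ref{c:apps} in Section~\ref{s:apps}.

\section{Preliminaries}\label{s:prelim}

Graphs are undirected and simple unless stated otherwise. Parallel edges created by contractions are merged. Query times refer to a word RAM in which an identifier or a path length fits in $O(1)$ words. We assume $W\ge1$.

\paragraph{Alternating paths.}
Let $M$ be a perfect matching of $G=(V,E)$. We write $v'$ for the vertex matched to $v$. An alternating path has the form $x_1y_1x_2y_2\dots x_\ell y_\ell$, where $\ell\ge1$, all vertices are distinct, and $x_iy_i\in M$ for all $i$. If it contains a vertex $v$, then it contains the edge $vv'$. We identify the vertices of $G/M$ with the edges of $M$. Every alternating path projects to a simple path of $G/M$.

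A \emph{weight function} is a map $w:E\to\mathbb Z$ that is zero on $M$. It is \emph{conservative} if every perfect matching of $G$ has nonnegative weight. In particular, nonnegative weight functions are conservative. We write $d(u,v)$ for the least weight of an alternating $u$--$v$ path, and $d(u,v)=\infty$ if there is none. Thus $d(u,u)=\infty$.

\begin{fact}\label{f:pm}
If $w$ is conservative and $u\ne v$, then $d(u,v)$ is the least weight of a perfect matching of $G-u-v$.
\end{fact}
\begin{proof}
If $Q$ is an alternating $u$--$v$ path, then the symmetric difference $M\oplus E(Q)$ is a perfect matching of $G-u-v$ of weight $w(Q)$. Conversely, let $N$ be a perfect matching of $G-u-v$. The set $M\oplus N$ has weight $w(N)$, and it consists of an alternating $u$--$v$ path and some alternating cycles. Each such cycle $C$ has weight $w(M\oplus E(C))\ge0$.
\end{proof}

Hence all values $d(u,v)$, and paths attaining them, can be computed in polynomial time by Edmonds' weighted matching algorithm~\cite{LP86}. For $e=xy\in M$ we put
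\[
\rho_e(u)=\min\{d(u,x),d(u,y)\},\qquad R_e=\{u\in V:\rho_e(u)<\infty\}.
\]
So $\rho_e(u)$ is the least weight of an alternating path that starts at $u$ and has last edge $e$. If an alternating $u$--$v$ path $Q$ contains $e$, then splitting it at $e$ shows that
\begin{equation}\label{e:split}
u,v\in R_e\qquad\text{and}\qquad \rho_e(u)+\rho_e(v)\le w(Q).
\end{equation}

\paragraph{Maximum matchings.}
In an arbitrary graph $G$, let $D$ be the set of vertices missed by some maximum matching. Let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C$ contain the remaining vertices. We use two classical results.

\begin{theorem}[Gallai--Edmonds; see~\cite{LP86}]\label{t:ge}
All components of $G[D]$ have odd size. If there are $\kappa$ of them, then every maximum matching misses exactly $\kappa-|A|$ vertices and contains a perfect matching of $G[C]$.
\end{theorem}

\begin{theorem}[Edmonds--Fulkerson; see~\cite{LP86}]\label{t:ef}
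The vertex sets covered by maximum matchings are the bases of a matroid. Consequently, the sets missed by maximum matchings are the bases of the dual matroid.
\end{theorem}

\paragraph{Plane graphs.}
The \emph{boundary} of a set $F$ of faces of a plane triangulation is the set of edges incident with exactly one face of $F$. Taking boundaries commutes with $\oplus$. An edge set in which all degrees are even is the boundary of exactly two sets of faces, and these two sets are complementary.

\section{Separators Made of Alternating Paths}\label{s:sep}

When the sets $K_v$ are the root paths of a spanning tree, the following lemma is the familiar separator of~\cite{LT79,Tho04}. We need it without any consistency among the sets.

\begin{lemma}\label{l:three}
Let $H$ be a planar graph with nonnegative vertex weights and a vertex $r$. For each vertex $v$, let $K_v\supseteq\{r,v\}$ be a vertex set inducing a connected subgraph. Then there are vertices $a,b,c$ such that every component of $H-(K_a\cup K_b\cup K_c)$ has at most half of the total weight.
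\end{lemma}
\begin{proof}
The claim is trivial if $H$ has at most three vertices. Otherwise we may assume that $H$ is a plane triangulation, because adding edges can only merge components. Call a set \emph{heavy} if it has more than half of the total weight. Suppose that, for every face $abc$, the graph $H-(K_a\cup K_b\cup K_c)$ has a heavy component $B_{abc}$. Then for every edge $ab$ the graph $H-(K_a\cup K_b)$ has a unique heavy component $B_{ab}$. It contains $B_{abc}$ for both faces $abc$ incident with $ab$.

For each $v$, let $P_v$ be the edge set of an $r$--$v$ path in $H[K_v]$. For each edge $ab$, all degrees in $C_{ab}=P_a\oplus P_b\oplus\{ab\}$ are even. The set $B_{ab}$ is connected and touches no edge of $C_{ab}$. Hence all faces incident with vertices of $B_{ab}$ belong to the same one of the two face sets with boundary $C_{ab}$. Let $F_{ab}$ be the other one.

Consider a face $f=abc$. The set $F_{ab}\oplus F_{bc}\oplus F_{ca}$ has boundary $\{ab,bc,ca\}$, so it is either $\{f\}$ or the complement of $\{f\}$. Take a face $g$ incident with a vertex of $B_{abc}$. Then $g\ne f$, since $a,b,c\notin B_{abc}$. Moreover, $g$ lies in none of $F_{ab},F_{bc},F_{ca}$. Therefore
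\[
F_{ab}\oplus F_{bc}\oplus F_{ca}=\{f\}.
\]
Add these equations modulo $2$ over all faces $f$. Each $F_{ab}$ occurs twice, so the left side is empty. The right side is the set of all faces, a contradiction.
\end{proof}

We combine this lemma with a layering in the manner of~\cite{Tho04}. We call the vertices of $T$ \emph{terminals}.

\begin{lemma}\label{l:clusters}
Suppose that $G/M$ is planar and $w$ is nonnegative. Let $\Delta\ge0$, and let $T$ be a set of $k\ge2$ vertices. In polynomial time one can construct $O(k\log k)$ \emph{clusters} $(U,\mathcal P)$, where $U\subseteq T$, $|U|\ge2$, and $\mathcal P$ is a set of at most six alternating paths, each of weight at most $\Delta$, such that:
\begin{enumerate}
\item each terminal belongs to $U$ for $O(\log k)$ clusters;
\item if $Q$ is an alternating path of weight at most $\Delta$ between terminals $u$ and $v$, then some cluster has $u,v\in U$ and a path in $\mathcal P$ that shares a matched edge with $Q$.
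\end{enumerate}
\end{lemma}
\begin{proof}
Delete the edges of weight greater than $\Delta$, contract $M$, and call the result $H$. A path of $H$ is \emph{short} if it is the projection of an alternating path of weight at most $\Delta$. Single vertices and single edges of $H$ are short, and so are all subpaths of short paths. We say that a terminal $u$ \emph{sits} at the vertex $uu'$ of $H$. The components of $H$ can be treated separately, so assume that $H$ is connected.

\emph{Layers.} Choose a vertex $a_0$ of $H$ and attach a new pendant vertex $r_0$ to it. No short path contains $r_0$. Put $V_{-1}=\{r_0\}$ and $V_0=\{r_0,a_0\}$. For $i\ge0$, obtain $V_{i+1}$ from $V_i$ by adding the vertices of all short paths that meet $V_i$. Each $V_i$ induces a connected subgraph. Since edges are short, the layers $L_i=V_i\setminus V_{i-1}$, $i\ge0$, partition the original vertices. They have two properties.
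\begin{enumerate}
\item[(i)] Every short path lies in $L_i\cup L_{i+1}$, where $L_i$ is the lowest layer it meets.
\item[(ii)] Every $v\in L_i$ is an end of a short path inside $L_i$ whose other end has a neighbor in $V_{i-1}$.
\end{enumerate}
Property (i) follows from the definition, and (ii) is trivial for $i=0$. For $i\ge1$, the vertex $v$ lies on a short path that meets $V_{i-1}$, and this path lies in $V_i$. Follow it from $v$ towards a vertex of $V_{i-1}$, and stop just before entering $V_{i-1}$. This proves (ii).

Let $H_i$ be the planar graph obtained from $H[V_{i+1}]$ by contracting $V_{i-1}$ into a vertex $r$. Applying (ii) at most twice gives, for each vertex $v$ of $H_i$, a connected set $K_v\supseteq\{r,v\}$ that consists of $r$ and the vertices of at most two short paths.

\emph{Clusters.} For each $i$ we run the following recursive procedure on a set $U$ of terminals. Initially $U$ contains the terminals sitting in $L_i\cup L_{i+1}$. If $|U|\le1$, stop. Otherwise, weight each vertex of $H_i$ by the number of terminals of $U$ sitting there, and let $S=K_a\cup K_b\cup K_c$ be given by Lemma~\ref{l:three}. The set $S\setminus\{r\}$ is covered by at most six short paths. Let $\mathcal P$ contain the corresponding alternating paths, and output $(U,\mathcal P)$. For each component of $H_i-S$, recurse on the terminals of $U$ sitting in that component. The graph $H_i$ and the sets $K_v$ stay the same in all recursive calls.

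The size of $U$ at least halves in every call, and each terminal takes part for at most two values of $i$. This proves item~1 and the bound on the number of clusters.

For item~2, property (i) shows that the projection of $Q$ is a path in $H_i-r$ for some $i$. Consider a call for this $i$ with $u,v\in U$. If the projection meets $S$, then the cluster of this call is as required. Otherwise $u$ and $v$ are passed to the same recursive call. The latter cannot happen indefinitely, since $|U|$ decreases.

Finally, the layers and the paths in (ii) are obtained from shortest alternating paths, and $a,b,c$ can be found by trying all triples. So the construction takes polynomial time.
\end{proof}

\section{Alternating Reachability and Maximum Matchings}\label{s:reach}

By Lemma~\ref{l:clusters}, it remains to detect alternating paths that meet a given one. The next theorem does this in an arbitrary graph. We state it with weights for use in Section~\ref{s:dist}, and we prove it in Section~\ref{s:hub}.

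\begin{theorem}\label{t:hub}
Let $G$ be any graph with a perfect matching $M$ and a nonnegative weight function $w$. Let $P$ be an alternating path with $w(P)=0$, let $U$ be a set of $k\ge2$ vertices, and let $\Lambda$ be a set of $\lambda$ nonnegative rationals. In polynomial time one can give the vertices of $U$ labels of $O(\lambda^2\log(k\lambda))$ bits that support the following $O(1)$-time test. Its input consists of the labels of distinct $u,v\in U$ and the indices of three numbers $\alpha,\beta,\gamma\in\Lambda$.
\begin{enumerate}
\item If the test accepts, then $d(u,v)\le\alpha+\beta+\gamma$.
\item The test accepts whenever some alternating $u$--$v$ path $Q$ shares a matched edge $e$ with $P$ such that
\[
\rho_e(u)\le\alpha,\qquad\rho_e(v)\le\beta,\qquad w(Q)-\rho_e(u)-\rho_e(v)\le\gamma.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:reach}]
Let $w$ be identically zero, and apply Lemma~\ref{l:clusters} with $\Delta=0$. Number the clusters. For every cluster $(U,\mathcal P)$ and every $P\in\mathcal P$, apply Theorem~\ref{t:hub} to the whole graph $G$, the path $P$, the set $U$, and $\Lambda=\{0\}$. The label of a terminal lists its clusters in increasing order, each with the at most six labels obtained in this way. This takes $O(\log^2k)$ bits.

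A query merges the two lists and runs the test for every path of every common cluster. This takes $O(\log k)$ time. If some test accepts, then $d(u,v)\le0$, so a path exists. Conversely, if an alternating $u$--$v$ path exists, then it shares a matched edge with a path of a common cluster. By~\eqref{e:split} the three quantities in item~2 of Theorem~\ref{t:hub} are zero, so that test accepts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\nu=\nu(G)$, and let $D,A,C,\kappa$ be as in Theorem~\ref{t:ge}. For $u,v\in D$, write $u\approx v$ if $u=v$ or no maximum matching misses both. In the dual matroid of Theorem~\ref{t:ef}, the set $D$ consists of the non-loops and $\approx$ is parallelism. Hence $\approx$ is an equivalence relation.

Every label stores $\nu$ and says which of $D,A,C$ contains the vertex. A vertex of $D$ also stores the number of its $\approx$-class. A vertex of $C$ stores its label from Theorem~\ref{t:reach}, applied with $T=C$ to the planar graph $G[C]$ and any of its perfect matchings. We always have $\nu-2\le\nu(G-u-v)\le\nu$, and we distinguish two cases.

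\textbf{1.} Suppose that $u$ or $v$ is in $D$. Then $\nu(G-u-v)\ge\nu-1$. The value is $\nu$ exactly when some maximum matching misses both vertices, that is, when $u,v\in D$ and $u\not\approx v$.

\textbf{2.} Suppose that $u,v\notin D$. Then $\nu(G-u-v)\le\nu-1$. We claim that equality holds if and only if $u,v\in C$ and $G[C]-u-v$ has a perfect matching. By Fact~\ref{f:pm}, the labels decide this condition.

If the condition holds, take a maximum matching of $G$ and replace its perfect matching of $G[C]$ by one of $G[C]-u-v$. The result has size $\nu-1$. Conversely, a matching $N$ of size $\nu-1$ in $G-u-v$ misses exactly $\kappa-|A|$ vertices of that graph. Each component of $G[D]$ has odd size, so it contains a vertex that is missed by $N$ or matched into $A\setminus\{u,v\}$. It follows that $u,v\notin A$, that all of $A$ is matched into $D$, and that all missed vertices lie in $D$. There are no edges between $C$ and $D$, so $N$ contains a perfect matching of $G[C]-u-v$.
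\end{proof}

\section{Alternating Paths Through One Edge}\label{s:edge}

In this section $G$ is arbitrary, $w$ is conservative, and $e=xy\in M$ is fixed.

\begin{definition}
For distinct $u,v\in R_e$, the \emph{excess} of the pair is
\[
\sigma_e(u,v)=d(u,v)-\rho_e(u)-\rho_e(v)\in\mathbb Z\cup\{\infty\}.
\]
Its \emph{closure} $\sigma^*_e(u,v)$ is the maximum of $\min_{1\le i\le j}\sigma_e(u_{i-1},u_i)$ over all sequences $u=u_0,u_1,\dots,u_j=v$ of distinct vertices of $R_e$.
\end{definition}

The closure is at least the excess, and it has the structure of a tree. The point of the next theorem is that passing to the closure loses no path through $e$.

\begin{theorem}\label{t:edge}
Let $u,v\in R_e$ be distinct.
\begin{enumerate}
\item[(a)] $d(u,v)\le\rho_e(u)+\rho_e(v)+\sigma^*_e(u,v)$.
\item[(b)] Every alternating $u$--$v$ path $Q$ containing $e$ satisfies $w(Q)\ge\rho_e(u)+\rho_e(v)+\sigma^*_e(u,v)$.
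\item[(c)] If $d(u,y)+d(v,x)<d(u,x)+d(v,y)$, then $d(u,v)\le d(u,y)+d(v,x)$.
\end{enumerate}
\end{theorem}

The proof is algebraic, although the construction of the labels is not. It uses two known devices. The first is the superposition of two matchings, as in proofs of Pfaffian and condensation identities~\cite{Knu96,Kuo04}. The second is that the valuations of the $2\times2$ minors of a two-column matrix form a tree metric~\cite{SS04}.

We work with Laurent polynomials in $t$ whose coefficients are polynomials over $\mathbb F_2$ in variables $z_f$, $f\in E$. Let $\ord p$ be the least exponent of $t$ occurring in $p$, with $\ord0=\infty$. Then $\ord(pq)=\ord p+\ord q$. Also $\ord(p+q)\ge\min\{\ord p,\ord q\}$, with equality when the two orders differ. For distinct vertices $a,b$ let
\[
h(a,b)=\sum_{N}\ \prod_{f\in N}z_f\,t^{w(f)},
\]
where $N$ ranges over the perfect matchings of $G-a-b$. Let $h(a,a)=0$. Different matchings give different monomials, so $\ord h(a,b)=d(a,b)$ by Fact~\ref{f:pm}. Define
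\[
[u,v]=h(u,x)\,h(v,y)+h(u,y)\,h(v,x).
\]

\begin{lemma}\label{l:det}
For distinct vertices $u,v$ we have $\ord[u,v]\ge d(u,v)$. Moreover, $\ord[u,v]\le w(Q)$ for every alternating $u$--$v$ path $Q$ containing $e$.
\end{lemma}
\begin{proof}
Obtain $G^\circ$ from $G$ by adding a vertex $s$ adjacent to $x$ and $y$. Let each of the two new edges contribute the factor $1$ to monomials. Then $h(u,x)$ enumerates the perfect matchings of $G^\circ-u$ that contain $sx$. This is true also when $u=x$, and the same holds for the other three factors. Hence $[u,v]$ enumerates the pairs $(N_1,N_2)$ in which $N_1$ is a perfect matching of $G^\circ-u$, $N_2$ is a perfect matching of $G^\circ-v$, and the two use different edges at $s$.

The multiset union $Z$ of such a pair contains both $sx$ and $sy$. Its components are one $u$--$v$ path with an even number of edges, some doubled edges, and some even cycles of length at least four. Every spanning multigraph $Z$ of this form arises from exactly $2^j$ pairs, where $j$ is its number of such cycles. Indeed, the division between $N_1$ and $N_2$ is forced on the path and on the doubled edges, and each cycle can be divided in two ways. Different multisets $Z$ give different monomials. Since we work modulo $2$, the monomials of $[u,v]$ correspond exactly to the multisets $Z$ with $j=0$.

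In such a $Z$, the vertex $s$ lies on the path. Replacing $xsy$ by $e$ gives a simple $u$--$v$ path $Q$ of $G$ that contains $e$ and has an odd number of edges. The doubled edges form a perfect matching $L$ of $G-V(Q)$. Conversely, every such pair $(Q,L)$ arises from one $Z$ with $j=0$. As $w(e)=0$, the exponent of $t$ in its monomial is $w(Q)+2w(L)$.

The odd-numbered edges of $Q$, together with $L$, form a perfect matching of $G$. Its weight is at least $0$. The even-numbered edges, together with $L$, form a perfect matching of $G-u-v$. Its weight is at least $d(u,v)$. Adding the two gives $w(Q)+2w(L)\ge d(u,v)$, which proves the first claim. For the second claim, take $L=M\setminus E(Q)$, which has weight zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Part (a) holds because $\sigma_e\le\sigma_e^*$.

For (b), put $\tau(a,b)=\ord[a,b]-\rho_e(a)-\rho_e(b)$ for distinct $a,b\in R_e$. Let $a,b,c\in R_e$ be distinct, and choose $p\in\{x,y\}$ with $d(c,p)=\rho_e(c)$. Expanding a $3\times3$ determinant with a repeated column gives
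\[
[a,b]\,h(c,p)=[a,c]\,h(b,p)+[c,b]\,h(a,p).
\]
Since $\ord h(b,p)\ge\rho_e(b)$ and $\ord h(a,p)\ge\rho_e(a)$, we get
\[
\ord[a,b]+\rho_e(c)\ \ge\ \min\{\ord[a,c]+\rho_e(b),\ \ord[c,b]+\rho_e(a)\}.
\]
Subtracting $\rho_e(a)+\rho_e(b)+\rho_e(c)$ yields $\tau(a,b)\ge\min\{\tau(a,c),\tau(c,b)\}$. By Lemma~\ref{l:det} we also have $\tau\ge\sigma_e$. Induction along a sequence $u_0,\dots,u_j$ now shows that $\tau(u,v)\ge\sigma^*_e(u,v)$. Using Lemma~\ref{l:det} again,
\[
w(Q)\ \ge\ \ord[u,v]\ \ge\ \rho_e(u)+\rho_e(v)+\sigma^*_e(u,v).
\]

In (c), the two terms of $[u,v]$ have different orders. Hence $\ord[u,v]=d(u,y)+d(v,x)$, and Lemma~\ref{l:det} applies.
\end{proof}

For a rational $\gamma$, consider the graph on $R_e$ whose edges are the pairs of excess greater than $\gamma$. Number its components, and let the \emph{color} $\chi_{e,\gamma}(u)$ be the number of the component of $u$. The colors can be computed in polynomial time. Two distinct vertices have different colors exactly when $\sigma^*_e(u,v)\le\gamma$. Parts (a) and (b) therefore give the following.

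\begin{corollary}\label{c:color}
Let $u,v\in R_e$ be distinct.
\begin{enumerate}
\item If $\chi_{e,\gamma}(u)\ne\chi_{e,\gamma}(v)$, then $d(u,v)\le\rho_e(u)+\rho_e(v)+\gamma$.
\item If some alternating $u$--$v$ path containing $e$ has weight at most $\rho_e(u)+\rho_e(v)+\gamma$, then $\chi_{e,\gamma}(u)\ne\chi_{e,\gamma}(v)$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{t:hub}}\label{s:hub}

Let $P=x_1y_1\dots x_\ell y_\ell$ and $e_i=x_iy_i$. Recall that $w$ is nonnegative and $w(P)=0$. For a vertex $u$ and a number $\alpha\ge0$, let
\[
I_\alpha(u)=\{i:\rho_{e_i}(u)\le\alpha\}.
\]
By Corollary~\ref{c:color}, we would like to detect an index in $I_\alpha(u)\cap I_\beta(v)$ at which $u$ and $v$ have different colors.

\subsection{The part of the hub that a vertex reaches}

A path that arrives at $e_i$ cannot always continue along $P$ in its own direction, because it may have used that part of $P$ already. The following weaker statement is enough.

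\begin{lemma}\label{l:domain}
If $i\in I_\alpha(u)$, then $d(u,y_j)\le\alpha$ for all $j\ge i$, or $d(u,x_j)\le\alpha$ for all $j\le i$.
\end{lemma}
\begin{proof}
Let $Q$ be an alternating path of weight at most $\alpha$ that starts at $u$ and has last edge $e_i$. Call $j$ \emph{forward} if $Q\cup P$ contains an alternating $u$--$y_j$ path, and \emph{backward} if it contains an alternating $u$--$x_j$ path. Every simple path in $Q\cup P$ has weight at most $\alpha$. So it suffices to show that all $j\ge i$ are forward or all $j\le i$ are backward.

We maintain indices $a<i<b$ such that all $j\le a$ are backward and all $j\ge b$ are forward. Initially $a=0$ and $b=\ell+1$. Among $e_{a+1},\dots,e_{b-1}$, let $e_c$ be the edge that comes first on $Q$. It exists because $Q$ contains $e_i$. Before reaching $e_c$, the path $Q$ visits no endpoint of these edges, since it contains the matched edge of each of its vertices.

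Suppose that $Q$ traverses $e_c$ from $x_c$ to $y_c$. For $c\le j<b$, follow $Q$ to $y_c$ and then $P$ to $y_j$. This path is simple and alternating. Hence all $j\ge c$ are forward. If $c\le i$, we are done, and otherwise we set $b:=c$.

If $Q$ traverses $e_c$ from $y_c$ to $x_c$, then by symmetry all $j\le c$ are backward. If $c\ge i$, we are done, and otherwise we set $a:=c$. Each step decreases $b-a$, so the process ends.
\end{proof}

Thus $I_\alpha(u)$ is the union of a prefix and a suffix of $\{1,\dots,\ell\}$, each possibly empty.

\begin{definition}
We call $u$ \emph{$\alpha$-full} if $I_\alpha(u)=\{1,\dots,\ell\}$. In that case we put $\lst_\alpha(u)=\ell$ and $\fst_\alpha(u)=1$. Otherwise, $\lst_\alpha(u)\ge0$ and $\fst_\alpha(u)\le\ell+1$ are the unique indices with
\[
I_\alpha(u)=\{1,\dots,\lst_\alpha(u)\}\cup\{\fst_\alpha(u),\dots,\ell\}.
\]
\end{definition}

The displayed equality holds for full vertices as well. The next lemma deals with an overlap between the suffix of one vertex and the prefix of another.

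\begin{lemma}\label{l:overlap}
Let $u\ne v$. Suppose that $u$ is not $\alpha$-full, $v$ is not $\beta$-full, and $\fst_\alpha(u)\le\lst_\beta(v)$. Then $d(u,v)\le\alpha+\beta$.
\end{lemma}
\begin{proof}
Let $i=\fst_\alpha(u)$. Then $2\le i\le\ell$, $i\in I_\alpha(u)$, and $i-1\notin I_\alpha(u)$. The second alternative of Lemma~\ref{l:domain} is therefore impossible, so $d(u,y_i)\le\alpha$.

We claim that $d(u,x_i)>\alpha$. Otherwise take an alternating $u$--$x_i$ path of weight at most $\alpha$. If it contains $e_{i-1}$, cut it after that edge. If it does not, extend it by $x_iy_{i-1}x_{i-1}$, which has weight zero. In both cases $i-1\in I_\alpha(u)$, a contradiction.

Now let $\beta_0=\rho_{e_i}(v)$. Since $\{1,\dots,i\}\subseteq I_\beta(v)$, we have $\beta_0\le\beta$. Apply Lemma~\ref{l:domain} to $i\in I_{\beta_0}(v)$. Its first alternative would make $v$ $\beta$-full. Hence $d(v,x_i)\le\beta_0\le d(v,y_i)$. Altogether,
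\[
d(u,y_i)+d(v,x_i)\ \le\ \alpha+\beta_0\ <\ d(u,x_i)+d(v,y_i).
\]
Theorem~\ref{t:edge}(c) gives $d(u,v)\le\alpha+\beta_0\le\alpha+\beta$.
\end{proof}

\subsection{The labels}

For $u\in U$ and $\alpha,\gamma\in\Lambda$, define two possibly empty words:
\begin{align*}
\pre_{\alpha,\gamma}(u)&=\big(\chi_{e_i,\gamma}(u)\big)_{i=1,2,\dots,\lst_\alpha(u)},\\
\suf_{\alpha,\gamma}(u)&=\big(\chi_{e_i,\gamma}(u)\big)_{i=\ell,\ell-1,\dots,\fst_\alpha(u)}.
\end{align*}
Two words \emph{conflict} if they differ at a position that both have. Equivalently, neither is a prefix of the other.

We encode conflicts by the usual interval labels for ancestry~\cite{KNR92}. There are at most $2k\lambda^2$ distinct words in total. Sort them lexicographically. The words in this list that have a given word as a prefix are consecutive, and we represent the given word by their interval of ranks. If one listed word is a prefix of another, then both intervals contain the rank of the longer word. If two intervals intersect, then both words are prefixes of a common word, so one is a prefix of the other. Hence two words conflict exactly when their intervals are disjoint.

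The label of $u$ contains the intervals of its $2\lambda^2$ words. For each $\alpha\in\Lambda$, it also says whether $u$ is $\alpha$-full, and it contains the ranks of $\fst_\alpha(u)$ and $\lst_\alpha(u)$ in the set of all such indices over $U$ and $\Lambda$. That set has at most $2k\lambda$ elements. The label has $O(\lambda^2\log(k\lambda))$ bits and is computed in polynomial time.

\subsection{The query algorithm}

Given $u,v$ and $\alpha,\beta,\gamma$, the test accepts if at least one of the following holds.
\begin{enumerate}
\item[(T1)] The words $\pre_{\alpha,\gamma}(u)$ and $\pre_{\beta,\gamma}(v)$ conflict.
\item[(T2)] The words $\suf_{\alpha,\gamma}(u)$ and $\suf_{\beta,\gamma}(v)$ conflict.
\item[(T3)] The vertex $u$ is not $\alpha$-full, $v$ is not $\beta$-full, and $\fst_\alpha(u)\le\lst_\beta(v)$ or $\fst_\beta(v)\le\lst_\alpha(u)$.
\end{enumerate}
Each condition is checked with $O(1)$ comparisons.

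Suppose that the test accepts. Under (T1) or (T2), there is an index $i\in I_\alpha(u)\cap I_\beta(v)$ with $\chi_{e_i,\gamma}(u)\ne\chi_{e_i,\gamma}(v)$. Corollary~\ref{c:color} then gives $d(u,v)\le\alpha+\beta+\gamma$. Under (T3), Lemma~\ref{l:overlap} gives $d(u,v)\le\alpha+\beta$, and $\gamma\ge0$. This proves item~1 of the theorem.

Now let $Q$ and $e=e_i$ be as in item~2. Then $i\in I_\alpha(u)\cap I_\beta(v)$, and $\chi_{e_i,\gamma}(u)\ne\chi_{e_i,\gamma}(v)$ by Corollary~\ref{c:color}. If $i$ lies in the prefixes of both vertices, then (T1) holds. If it lies in both suffixes, then (T2) holds. One of these two cases occurs whenever one of the vertices is full. In the remaining case neither vertex is full, and $i$ lies in the prefix of one and the suffix of the other. Then (T3) holds. This completes the proof of Theorem~\ref{t:hub}.\qed

\section{Distance Queries}\label{s:dist}

\subsection{Proof of Theorem~\ref{t:apx}}

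We may assume that $\eps\ge1/n$, since otherwise each vertex can afford to store all its distances.

First we move the lengths off the matched edges. Let $w$ be zero on $M$, and for $ab\notin M$ let
\[
w(ab)=2\len(ab)+\len(aa')+\len(bb').
\]
Every alternating $u$--$v$ path $Q$ satisfies $2\len(Q)=w(Q)+\len(uu')+\len(vv')$. We store $\len(uu')$ in the label of $u$. All terms are nonnegative, so it suffices to approximate $d(u,v)$ with respect to $w$. Every finite value of $d$ is an integer between $0$ and $2nW$.

We recognize the case $d(u,v)=0$ by applying Theorem~\ref{t:reach} to the subgraph formed by the edges of weight zero. For the other values we use scaling, as in~\cite{Tho04}.

\paragraph{Construction.}
Let $q=\lceil8/\eps\rceil$. For each scale $\Delta=2^j$ with $0\le j\le\lceil\log_2(2nW)\rceil$, put
\[
\delta=\Delta/q,\qquad\Lambda=\{0,\delta,2\delta,\dots,q\delta\},
\]
and apply Lemma~\ref{l:clusters} with $T=V$.

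Cut each path of each cluster $(U,\mathcal P)$ into alternating \emph{pieces} of weight at most $\delta$. To do so, scan the path and discard an unmatched edge whenever including it would raise the weight of the current piece above $\delta$. A finished piece and the discarded edge together weigh more than $\delta$. So there are at most $q$ pieces, and they contain all matched edges of the path.

For a piece $P$, let $w_P$ be obtained from $w$ by setting the weights on $P$ to zero, and let $d_P$ be the corresponding distance. Alternating paths are simple, so $d\le d_P+\delta$. Apply Theorem~\ref{t:hub} to $G$, $w_P$, $P$, $U$ and $\Lambda$. Each vertex stores all labels it receives, ordered by scale, cluster and piece.

A vertex takes part in $O(\log n)$ clusters at each of $O(\log(nW))$ scales. Each cluster has $O(1/\eps)$ pieces, and each piece costs $O(\eps^{-2}\log n)$ bits. This gives the claimed label size.

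\paragraph{Query.}
Suppose that $d(u,v)\ne0$. For every scale and every piece of every common cluster, run the test for all $\alpha,\beta,\gamma\in\Lambda$. Return the least value of $\alpha+\beta+\gamma+\delta$ over all accepting tests, or $\infty$ if there is none. This takes $O(\eps^{-4}\log n\log(nW))$ time. An accepting test gives
\[
d(u,v)\le d_P(u,v)+\delta\le\alpha+\beta+\gamma+\delta,
\]
so the answer is never too small.

For the other direction, let $Q$ be a shortest alternating $u$--$v$ path, and take the scale with $\Delta/2<w(Q)\le\Delta$. By Lemma~\ref{l:clusters}, $Q$ shares a matched edge $e$ with a piece $P$ of a common cluster. With $\rho_e$ taken with respect to $w_P$, consider the numbers
\[
\rho_e(u),\qquad\rho_e(v),\qquad w_P(Q)-\rho_e(u)-\rho_e(v).
\]
They are nonnegative by~\eqref{e:split}, and their sum is $w_P(Q)\le\Delta$. Round them up to the nearest elements $\alpha,\beta,\gamma$ of $\Lambda$. The test for these values accepts, so the answer is at most
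\[
w_P(Q)+4\delta\ \le\ w(Q)+\eps\Delta/2\ \le\ (1+\eps)\,d(u,v).
\]
This proves Theorem~\ref{t:apx}.\qed

\subsection{Proof of Theorem~\ref{t:exact}}

Let $c$ be the cost function and let $M$ be a minimum-cost perfect matching. Put $w(ab)=2c(ab)-c(aa')-c(bb')$, which is zero on $M$. If $N$ is a perfect matching of $G-X$, then
\[
w(N)=2c(N)-2c(M)+\sum_{a\in X}c(aa').
\]
Taking $X=\emptyset$ shows that $w$ is conservative. Taking $X=\{u,v\}$ and using Fact~\ref{f:pm}, we see that it suffices to compute $d(u,v)$, provided each label also stores $c(M)$ and $c(uu')$.

Decompose $G/M$ recursively by the planar separator theorem~\cite{LT79}, until every vertex has been placed in a separator. Let $S(u)\subseteq M$ be the union of the separators of all subgraphs in the recursion that contain $uu'$. Then $|S(u)|=O(\sqrt n)$, and every alternating $u$--$v$ path contains an edge of $S(u)\cap S(v)$. By parts (a) and (b) of Theorem~\ref{t:edge},
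\[
d(u,v)=\min\big\{\rho_e(u)+\rho_e(v)+\sigma^*_e(u,v)\ :\ e\in S(u)\cap S(v),\ u,v\in R_e\big\},
\]
where the minimum of the empty set is $\infty$.

Take a maximum spanning tree of the complete graph on $R_e$ with edge values $\sigma_e$. Then $\sigma^*_e(u,v)$ is the least value on the $u$--$v$ path of this tree. Such path minima have short labels~\cite{KKKP04}: in a centroid decomposition of the tree, each vertex stores its $O(\log n)$ centroids and the least value on its path to each of them. A query takes the smaller of the two values stored for the last common centroid. For each $e\in S(u)$ with $u\in R_e$, the vertex $u$ stores the name of $e$, the value $\rho_e(u)$, and these $O(\log n\log(nW))$ bits. This proves the upper bound.

For the lower bound, recall that exact distance labels for planar graphs with polynomially bounded nonnegative integer lengths need $\Omega(\sqrt n)$ bits~\cite{GPPR04}. Given such a graph, replace each edge by two opposite arcs. Then replace each vertex by a directed cycle of length zero, with one cycle vertex for each incident arc. The result is a planar digraph with $O(n)$ vertices, total degree three, and the same distances. Split each vertex $a$ into an edge $a_{\rm in}a_{\rm out}$ of cost zero, and turn each arc $ab$ into the edge $a_{\rm out}b_{\rm in}$. Since the degrees are three, the graph remains planar. By Fact~\ref{f:pm}, the distance from $a$ to $b$ is the minimum cost of a perfect matching after deleting $a_{\rm in}$ and $b_{\rm out}$. Hence the lower bound carries over.\qed

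\section{Proof of Corollary~\ref{c:apps}}\label{s:apps}

\paragraph{Bidirected graphs.}
In a \emph{bidirected graph}, each end of each edge carries a sign $+$ or $-$. A simple path must use ends of opposite signs at every internal vertex. Replace each vertex $a$ by a matched edge $a^+a^-$ of length zero. Replace each non-loop edge with sign $\pi$ at $a$ and sign $\pi'$ at $b$ by the edge $a^{\pi}b^{\pi'}$, keeping only a shortest edge among parallel ones. Contracting the matching gives back the underlying planar graph. The simple $u$--$v$ paths correspond to the alternating paths from $\{u^+,u^-\}$ to $\{v^+,v^-\}$. So each vertex stores the labels of its two copies, and a query tries four pairs. This proves (a).

\paragraph{Odd and even paths.}
A path is odd or even according to its number of edges. We use Edmonds' reduction to matching (see~\cite{GP81}). Take two copies of the given planar graph, and join the copies $a^0,a^1$ of each vertex by a matched edge of length zero. Contracting the matching gives the original graph. An alternating path changes copy at every matched edge. Hence the alternating $u^0$--$v^0$ paths correspond to the odd simple $u$--$v$ paths, and the alternating $u^0$--$v^1$ paths correspond to the even ones. This proves (b).

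\paragraph{Confluent graphs.}
A \emph{train track} is a plane multigraph whose nodes are \emph{vertices} and \emph{switches}, where the edge ends at each switch are divided into two sides. Two vertices are declared adjacent if they are joined by a simple path whose internal nodes are switches and which changes side at each of them. The graphs that arise in this way are called \emph{confluent}~\cite{DEGM05,HPSS07}. Give the two sides of each switch opposite signs, and give all edge ends at vertices the sign $+$. Adjacency then becomes the existence of a simple path in a planar bidirected graph. The label size in Theorem~\ref{t:reach} depends only on the number of terminals, so it is $O(\log^2k)$ regardless of the number of switches. The $k$ labels determine the graph, which gives the counting bound in (c).\qed

\end{document}
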